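# An elementary proof of the Naito–Sagaki–Saito description of affine Berenstein–Zelevinsky data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naito, Sagaki and Saito proved that a tableau formula gives a crystal isomorphism from aperiodic Lusztig data of type $A_{l-1}^{(1)}$ onto the component of zero in their crystal of Berenstein–Zelevinsky (BZ) data. We prove this directly from the definitions. Compatibility with the crystal operators comes from changing one run of entries in one row of a tableau, and injectivity comes from a four-term inversion formula. We use neither the finite type case of the theorem nor any identification of either crystal with $B(\infty)$.

## 1. Known results and what is new

The theorem in question is [NSS2, Theorem 6.4.3]. Its proof there, the only one I know, combines a limiting argument with three substantial results.

1. The corresponding isomorphism in finite type $A$. This builds on Berenstein–Fomin–Zelevinsky [BFZ] and was proved by Saito [S] using the Lagrangian construction of $B(\infty)$.
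2. The identification of the target with $B(\infty)$, proved in [NSS1] using Stembridge's characterization of crystals. Later proofs use double MV cycles (Muthiah [M]) or quiver geometry [NSS3].
3. The identification of the source with $B(\infty)$, due to Leclerc–Thibon–Vasserot [LTV], which rests on the Hall algebra of the cyclic quiver.

**The proof below uses none of these.** Item 1 is replaced by a short determinant calculation and an exchange argument (Lemmas 1 and 2). Items 2 and 3 serve in [NSS2] to show that the source is connected and to obtain injectivity by counting. Here connectedness is checked directly, and the inverse map is written down.

The only outside inputs are the definition of the target crystal, which is needed to state the theorem, and the three-term Plücker identity.

Several ideas are borrowed. The tableau formula and its interpretation by minors come from [BFZ], and our inversion formula is a limit of their tropical Chamber Ansatz. Forced tableau entries, filling a rectangle at zero cost, and inspecting the last nonzero diagonal all occur in [NSS2, §§5.3, 6.1]. We replace the explicit filling and its estimates by a greedy choice. The move in Lemma 2 is of Bender–Knuth type.

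Sections 3 and 4 contain the whole proof. Section 5 is an optional complement: the inversion formula also gives a short proof of the main result of [NSS3].

## 2. Definitions and statement

Fix $l\ge3$. Intervals are intervals of integers. We write $Xij$ for $X\cup\{i,j\}$, and so on, where the added elements are distinct and lie outside $X$. The crystal structures below are the starred ones of [NSS2], with the stars omitted.

### Lusztig data

A *Lusztig datum* is a family $a=(a_{ij})_{i<j}$ of nonnegative integers, with $i,j\in\mathbb Z$, that has a *bound* $N\ge1$: this means $a_{ij}=0$ for $j-i>N$. Write $a_d(x)=a_{x,x+d}$, and call $a_d$ the $d$-th *diagonal*. For $p\in\mathbb Z$ put
$$
S_d=\sum_{c\ge d}\bigl(a_c(p)-a_c(p+1)\bigr),\qquad
\varepsilon_p(a)=\max_{d\ge1}S_d\ge 0,\qquad
\nu_p(a)=-\sum_{i\le p<j}a_{ij}.
$$

To obtain $f_pa$, let $r$ be the least $d$ maximizing $S_d$. Add $1$ to $a_r(p)$ and, if $r>1$, subtract $1$ from $a_{r-1}(p+1)$. If $\varepsilon_p(a)>0$, then $e_pa$ is obtained by the opposite changes, with $r$ the greatest maximizer. Here and below, a raising operator gives the null element when $\varepsilon_p=0$.

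The entry being decreased is positive, because $S_{r-1}<S_r$ in the case of $f_p$ and $S_r>S_{r+1}$ in the case of $e_p$. Also $f_pe_pa=a$ when $\varepsilon_p(a)>0$. Indeed, $e_p$ lowers $S_d$ by $2,1,0$ for $d<r$, $d=r$, $d>r$ respectively, which makes $r$ the least maximizer.

Call $a$ *periodic* if $a_{i+l,j+l}=a_{ij}$. Let $\mathcal B^{ap}$ be the set of periodic data in which every diagonal has a zero. These are the *aperiodic* data of [NSS2].

The operators $e_q,f_q$ read and change only the $a_{ij}$ with $i\in\{q,q+1\}$. So those with $q\equiv p\pmod l$ act independently. Applying all of them at once defines $\hat e_p$ and $\hat f_p$ on periodic data.

### BZ data

A *Maya diagram* is a subset of $\mathbb Z$ that is bounded above and contains some $\mathbb Z_{\le n}$. A *BZ datum* (an $e$-BZ datum in [NSS2]) is an integer-valued function $M$ on Maya diagrams that vanishes on every $\mathbb Z_{\le n}$ and satisfies the following three conditions.

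- **(E)** $M(Xi)+M(Xj)\le M(Xij)+M(X)$.
- **(P)** For $i<j<k$,
$$M(Xik)+M(Xj)=\min\{M(Xij)+M(Xk),\ M(Xjk)+M(Xi)\}.$$
- **(S)** If $L$ is the complement of a Maya diagram, then $M\bigl(\mathbb Z_{\le n}\cup(L\cap(n,m])\bigr)$ has the same value $\overline M(L)$ for all sufficiently large windows $(n,m]$.

Put $\nu_p(M)=\overline M(\mathbb Z_{>p})$ and
$$
\varepsilon_p(M)=\overline M(\mathbb Z_{\ge p})+\overline M(\mathbb Z_{\ge p+2})-\overline M(\mathbb Z_{\ge p+1})-\overline M(\{p\}\cup\mathbb Z_{\ge p+2}).
$$

Call a set *$p$-active* if it contains $p+1$ but not $p$. On the subsets of a window $(n,m]$, the function $X\mapsto M(\mathbb Z_{\le n}\cup X)$ is a finite BZ datum: it satisfies (E) and (P) and vanishes on initial segments.

Kamnitzer's operator $f_p$ sends a finite BZ datum to the unique one that has the same values on all sets that are not $p$-active and is smaller by $1$ on $(p,m]$. When $\varepsilon_p>0$, the operator $e_p$ is defined likewise, with "larger by $1$" [K, Theorem 3.5]. By definition, $(f_pM)(K)$ and $(e_pM)(K)$ are computed in this way in any sufficiently large window. The definition therefore gives:

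> **(R)** Suppose that BZ data $M,M'$ agree on all Maya diagrams that are not $p$-active, and that $\nu_p(M')=\nu_p(M)-1$. Then $M'=f_pM$. If $\varepsilon_p(M')>0$, then also $M=e_pM'$.

Let $\mathcal{BZ}^\sigma$ be the set of BZ data invariant under translation by $l$. For a Maya diagram $K$, let $Q_p(K)$ be the finite set of $q\equiv p\pmod l$ for which $K$ is $q$-active. Define
$$
(\hat f_pM)(K)=\Bigl(\prod_{q\in Q_p(K)}f_q\;M\Bigr)(K),
$$
and define $\hat e_pM$ likewise when $\varepsilon_p(M)>0$.

On both $\mathcal B^{ap}$ and $\mathcal{BZ}^\sigma$, put $\mathrm{wt}=\sum_{p=0}^{l-1}\nu_p\hat\alpha_p$ and $\varphi_p=\varepsilon_p+\langle\hat h_p,\mathrm{wt}\rangle$, where $\hat\alpha_p,\hat h_p$ are the simple roots and coroots of type $A^{(1)}_{l-1}$. With these maps, $\mathcal{BZ}^\sigma$ is the crystal constructed in [NSS1]. Let $\mathcal{BZ}^\sigma(O)$ be the connected component of the zero function $O$.

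### The map

Let $F=\{k_1<\dots<k_u\}$ be finite. An *$F$-tableau* is an integer array $(c_{st})_{1\le s\le t\le u}$ with $c_{ss}=k_s$, rows weakly increasing, and columns strictly increasing downwards. The cell $(s,t)$ has *depth* $t-s$.

Given $a$, an entry $x$ at depth $d\ge1$ *costs* $a_d(x)$. Let $G(F)$ be the least total cost of an $F$-tableau, with $G(\varnothing)=0$. For $n\in\mathbb Z\cup\{-\infty\}$ and $F\subset\mathbb Z_{>n}$ put
$$
\mu_n(F)=G(F)-\sum_{j\in F}\ \sum_{n<i<j}a_{ij},\qquad \mu=\mu_{-\infty}.
$$
The map $\Phi_{\mathbb Z}$ of [NSS2] is
$$
\Phi(a)(K)=\mu_n(K\cap\mathbb Z_{>n})\qquad(n\ll0).
$$
Lemma 3(a) will show that every $n$ with $\mathbb Z_{\le n+N}\subset K$ gives the same value.

**Theorem.** *The map $\Phi$ is an isomorphism of crystals $\mathcal B^{ap}\to\mathcal{BZ}^\sigma(O)$. Its inverse sends $M$ to the datum*
$$
a_{ij}=\lambda[i,j]+\lambda[i+1,j-1]-\lambda[i+1,j]-\lambda[i,j-1],\tag{1}
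$$
*where $\lambda(F)=\lim_{n\to-\infty}M(\mathbb Z_{\le n}\cup F)$.*

The first sentence is [NSS2, Theorem 6.4.3].

## 3. Four lemmas on tableaux

Throughout this section, $a$ is a Lusztig datum with bound $N$. It need not be periodic.

**Lemma 1.** *The functions $G$ and $\mu_n$ satisfy* (E) *and* (P) *on finite sets.*

*Proof.* Terms additive in $F$ cancel from both relations, so it suffices to treat $G$.

Let $Z(F)=\sum_C z^{\mathrm{cost}(C)}$, summed over $F$-tableaux. Fix an integer $b$ below all the sets considered. Put $g_0=1$ and
$$
g_s(y)=\sum_{y>x_1>\dots>x_s>b}z^{a_1(x_1)+\dots+a_s(x_s)}.
$$
We claim that $Z(F)=\det\bigl(g_{s-1}(k_t)\bigr)_{s,t=1}^u$. Subtract from each column the preceding one, and expand along the first row. By multilinearity, the determinant becomes
$$
\sum_{k_t\le x_t<k_{t+1}}z^{a_1(x_1)+\dots+a_1(x_{u-1})}\det\bigl(g'_{s-1}(x_t)\bigr)_{s,t=1}^{u-1},
$$
where $g'$ is formed with the costs $a'_d=a_{d+1}$. Deleting the cells of depth $0$ gives the same recursion for $Z(F)$. The claim follows by induction on $u$.

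Thus the $Z(F)$ are the flag minors of one matrix, and they obey the Plücker identity
$$
Z(Xik)Z(Xj)=Z(Xij)Z(Xk)+Z(Xjk)Z(Xi)\qquad(i<j<k).
$$
All coefficients are nonnegative, so taking lowest degrees in $z$ gives (P).

For (E), let $i<j$ and choose $h<\min Xij$. We may set all $a_d(h)$ to zero, since this does not affect $G$ on subsets of $Xij$. Then $G(Yh)=G(Y)$ for each such subset $Y$, because deleting a top row cannot raise the cost and adding a top row of $h$'s costs nothing. Now (P) for $h<i<j$ gives $G(Xhj)+G(Xi)\le G(Xij)+G(Xh)$, which is (E). ∎

**Lemma 2 (exchange).** *Let $n<p$. If $F\subset\mathbb Z_{>n}$ is finite and not $p$-active, then $\mu_n(F)$ is the same for $a$ and for $f_pa$.*

*Proof.* Give an entry $x$ at depth $0$ the cost $a_0(x)=-\sum_{n<i<x}a_{ix}$. Then $\mu_n(F)$ is the minimum of the resulting total cost $w(C)$. Let $w'$ be the corresponding cost for $f_pa$, and let $r$ be the least maximizer of $S_d$.

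Passing to $f_pa$ raises $a_r(p)$ by $1$ and lowers $a_{r-1}(p+1)$ by $1$, now also when $r=1$. No other cost changes, since for $r>1$ the two changes cancel in $a_0(p+r)$. Entries of equal depth are distinct, so
$$
w'(C)-w(C)=\mathbf 1[\,p\text{ occurs at depth }r\,]-\mathbf 1[\,p+1\text{ occurs at depth }r-1\,].
$$

*Suppose $w'(C)>w(C)$.* Then there is a $p$ at depth $r$. The entry below it has depth $r-1$, so it is at least $p+2$. Raise this $p$, and all $p$'s to its right in its row, to $p+1$. The result is an $F$-tableau $C'$ with no $p$ at depth $r$. If the changed cells have depths $r,\dots,d-1$, then
$$
w'(C')\le w(C')=w(C)+S_d-S_r\le w(C).
$$
Hence $\min w'\le\min w$.

*Suppose $w'(C)<w(C)$.* Then there is a $p+1$ at depth $r-1$. The entry above it, if there is one, has depth $r$, so it is at most $p-1$. Take this $p+1$ and all equal entries to its left in its row. Say they have depths $d,\dots,r-1$.

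If $d=0$, this row begins with $p+1$, and the preceding row, if any, begins with an entry at most $p-1$. Then $F$ would be $p$-active. So $d\ge1$, and lowering these entries to $p$ gives an $F$-tableau $C'$. Since $d<r$, we have $S_d<S_r$, and
$$
w(C')=w(C)+S_d-S_r\le w(C)-1=w'(C).
$$
Hence $\min w\le\min w'$. ∎

**Lemma 3 (forced entries).** *Let $F$ be finite.*

(a) *If $(n,n+N]\subset F\subset\mathbb Z_{>n}$, then $\mu_{n-1}(Fn)=\mu_n(F)$.*

(b) *If $[m-N,m)\subset F\subset\mathbb Z_{<m}$, then $\mu(Fm)=\mu(F)$.*

(c) *For $-\infty\le n<i$, we have $\mu_n[i,j]=-\sum_{n<x<i\le y\le j}a_{xy}$.*

(d) *For $m>p+N+1$,*
$$\mu[p,m]+\mu[p+2,m]-\mu[p+1,m]-\mu(\{p\}\cup[p+2,m])=\varepsilon_p(a).$$

*Proof.* Every tableau satisfies $k_s\le c_{st}\le k_t-(t-s)$. So if $k_s,\dots,k_t$ are consecutive integers, then $c_{st}=k_s$, and for $s<t$ this cell costs $a_{k_s,k_t}$. This gives (c).

In (a), it follows that the top row of every $Fn$-tableau costs $\sum_{j\in F}a_{nj}$, since cells of depth greater than $N$ cost nothing. Every $F$-tableau extends by a top row of $n$'s. So $G(Fn)=G(F)+\sum_{j\in F}a_{nj}$, which is (a).

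In (b), the last column of every $Fm$-tableau costs $\sum_{i<m}a_{im}$. Every $F$-tableau extends by the column having $m-d$ at depth $d$. This gives (b).

In (d), the additive terms cancel, so we may replace $\mu$ by $G$. We have $G[p,m]-G[p+1,m]=\sum_{c\ge1} a_c(p)$. A tableau for $\{p\}\cup[p+2,m]$ consists of the unique $[p+2,m]$-tableau and a top row $p,\dots,p,p+1,\dots,p+1$. If this row has $d$ entries equal to $p$, where $1\le d\le m-p$, it costs $\sum_{c\ge1} a_c(p)-S_d$. Minimizing over $d$ gives (d). ∎

Call $a$ *admissible* if each diagonal $a_d$, $d\ge1$, vanishes at infinitely many negative integers. Elements of $\mathcal B^{ap}$ are admissible. The operators $e_p,f_p$ preserve admissibility, since they change at most two entries.

**Lemma 4.** *Let $a$ be admissible and $b\in\mathbb Z$. There is $n_0<b$ such that*
$$
\Phi(a)(\mathbb Z_{\le n}\cup F)=\mu(F)\qquad\text{for all }n\le n_0\text{ and all finite }F\subset\mathbb Z_{\ge b}.
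$$

*Proof.* Below any integer $v$ there is a sequence $x_1\le x_2\le\cdots<v$ with $a_d(x_d)=0$ for all $d$. To find one, take $x_d=v-1$ for $d>N$, and then choose $x_N,\dots,x_1$ in turn.

Choose $N$ such sequences $x^N,\dots,x^1$, the first entirely below $b$ and each later one entirely below its predecessor. Put $n_0=x^1_1$.

Let $n\le n_0$ and $B=(n-N,n]$. A $(B\cup F)$-tableau consists of the unique $B$-tableau, an $F$-tableau, and the rectangle of cells $(s,t)$ with $s\le N<t$. Filling the rectangle by $c_{st}=x^s_{t-s}$ costs nothing and is compatible with every $F$-tableau. As costs are nonnegative, $G(B\cup F)=G(B)+G(F)$. By Lemma 3(a),(c),
$$
\Phi(a)(\mathbb Z_{\le n}\cup F)=\mu_{n-N}(B\cup F)=\mu_{n-N}(B)+\mu_{n-N}(F)=0+\mu(F).\qquad∎
$$

## 4. Proof of the theorem

**Step 1. For admissible $a$, the function $\Phi(a)$ is a BZ datum with the same $\nu_p$ and $\varepsilon_p$ as $a$, and (1) recovers $a$ from it.**

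The function $\Phi(a)$ vanishes on each $\mathbb Z_{\le n}$ by Lemma 3(c), and satisfies (E) and (P) by Lemma 1. Lemmas 4 and 3(b) give (S), with
$$\overline{\Phi(a)}(L)=\mu(L\cap\mathbb Z_{\le m})\qquad(m\gg0).$$
So $\nu_p$ and $\varepsilon_p$ are preserved, by Lemma 3(c),(d). Finally, $\lambda=\mu$ by Lemma 4, and Lemma 3(c) gives (1). In particular, $\Phi$ is injective on admissible data.

**Step 2. On admissible data, $\Phi$ commutes with $f_p$ and $e_p$.**

We have $\nu_p(f_pa)=\nu_p(a)-1$. So by Step 1 and Lemma 2, the pair $\Phi(a),\Phi(f_pa)$ satisfies the hypotheses of (R). Hence $\Phi(f_pa)=f_p\Phi(a)$.

If $\varepsilon_p(a)>0$, apply the same argument to $e_pa$ and $f_pe_pa=a$ to get $\Phi(e_pa)=e_p\Phi(a)$. If $\varepsilon_p(a)=0$, both sides are null.

**Step 3. For $a\in\mathcal B^{ap}$, we have $\Phi(a)\in\mathcal{BZ}^\sigma$, and $\Phi$ commutes with $\hat f_p$ and $\hat e_p$.**

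The first assertion holds because $\Phi$ commutes with translations. If $\varepsilon_p(a)=0$, then $\hat e_pa$ and $\hat e_p\Phi(a)$ are both null. So let $T$ stand for $f$, or for $e$ when $\varepsilon_p(a)>0$. Write $T_Q=\prod_{q\in Q}T_q$ for $Q\subset p+l\mathbb Z$.

Fix a Maya diagram $K$. All the data $T_Qa$ have bound $N+1$. By Lemma 3(a), $\Phi(T_Qa)(K)$ therefore depends only on entries of $T_Qa$ in a finite window independent of $Q$. For a sufficiently large finite $Q\supset Q_p(K)$ we obtain
$$
\Phi(\hat T_pa)(K)=\Phi(T_Qa)(K)=\Phi(T_{Q_p(K)}a)(K)=\bigl(T_{Q_p(K)}\Phi(a)\bigr)(K)=\bigl(\hat T_p\Phi(a)\bigr)(K).
$$
The second equality is Lemma 2, together with $f_qe_q=\mathrm{id}$ when $T=e$. The third is Step 2, and the last is the definition.

**Step 4. The set $\mathcal B^{ap}$ is stable under the operators and is connected.**

The operator $\hat f_p$ increases only $a_r(p)$ and its translates. If $a_r(p)=0$, then $S_r\ge S_{r+1}$ forces $a_r(p+1)=0$, and this zero survives. The operator $\hat e_p$ increases only $a_{r-1}(p+1)$ and its translates, and only if $r>1$. If that entry is zero, then $S_{r-1}\le S_r$ forces $a_{r-1}(p)=0$, and this zero survives. So every diagonal keeps a zero.

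Let $a\in\mathcal B^{ap}$ be nonzero, and let $a_d$ be its last nonzero diagonal. It is periodic and has a zero, so $a_d(p)>0=a_d(p+1)$ for some $p$. Then $\varepsilon_p(a)\ge S_d>0$. Applying $\hat e_p$ lowers the nonnegative integer $\sum_{0\le i<l}\sum_{j>i}(j-i)a_{ij}$ by $1$. Repeating this leads to the zero datum.

**Conclusion.** By Steps 1 and 3, $\Phi:\mathcal B^{ap}\to\mathcal{BZ}^\sigma$ is injective, preserves $\mathrm{wt},\varepsilon_p,\varphi_p$, and commutes with $\hat e_p,\hat f_p$. By Step 4, its image is connected and stable under these operators. The image contains $O$, which is the image of the zero datum. Hence the image is $\mathcal{BZ}^\sigma(O)$, and the inverse is (1). ∎

## 5. Complement: the whole crystal is connected

This section is not used above. It reproves a result obtained in [NSS3] by quiver geometry.

**Proposition.** $\mathcal{BZ}^\sigma=\mathcal{BZ}^\sigma(O)$.

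*Proof.* Let $M\in\mathcal{BZ}^\sigma$. Write $M^n(F)=M(\mathbb Z_{\le n}\cup F)$ for finite $F\subset\mathbb Z_{>n}$. By (E), the increment $M(Xj)-M(X)$ weakly increases with $X$, and it vanishes for $X=\mathbb Z_{<j}$. Hence
$$
M^{n-1}(F)\le M^n(F),\qquad M^n(Fj)\le M^n(F)\quad\text{if }j>\max(F\cup\{n\}).\tag{2}
$$
By the second inequality and (S), $M^n(F)$ is bounded below as $n\to-\infty$. By the first, it is then eventually constant, with value $\lambda(F)\le M^n(F)$.

*A Lusztig datum attached to $M$.* The function $\lambda$ is periodic and satisfies (E) and (P). By (S) and periodicity, $\lambda[i,j]=\lambda[i,j-1]$ whenever $j-i$ is large. So (1) defines a periodic Lusztig datum $a$. Telescoping gives
$$\lambda[i,j]-\lambda[i,j-1]=-\sum_{x<i}a_{xj}\qquad(i\le j).$$
By Lemma 3(c), $\lambda$ agrees on intervals with the function $\mu$ attached to $a$.

It then agrees with $\mu$ on every finite $F$, by induction on the diameter. Indeed, apply (P) with $i=\min F$, $k=\max F$, $X=F\setminus\{i,k\}$, and $j$ a gap of $F$. The five sets other than $F$ have smaller diameter. Lemma 3(c),(d) now give
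$$\nu_p(M)=\nu_p(a)\le0,\qquad \varepsilon_p(M)=\varepsilon_p(a).$$

*The datum $a$ lies in $\mathcal B^{ap}$.* Suppose that $a_d$ has no zero. Then $\lambda[i,i+d)<0=M^{i-1}[i,i+d)$ by Lemma 3(c). Among the pairs $n<i$ with $M^n[i,i+d)>\lambda[i,i+d)$, choose one with $i-n$ maximal. This is possible by periodicity and eventual constancy.

Put $j=i+d$ and $F=[i+1,j-1]$. Relation (P) for $n<i<j$ reads
$$
M^n(Fj)+M^{n-1}(Fi)=\min\bigl\{M^n(Fi)+M^{n-1}(Fj),\ M^{n-1}(Fij)+M^n(F)\bigr\}.
$$
By maximality, the left side equals $\lambda(Fi)+\lambda(Fj)$. The first term on the right is larger, by the choice of $(n,i)$. The second is at least $\lambda(Fij)+\lambda(F)=\lambda(Fi)+\lambda(Fj)+a_{ij}$, so it is larger too. This is a contradiction.

*Descent.* If $a=0$, then (2) gives $0=\lambda(F)\le M^n(F)\le0$, so $M=O$. Otherwise Step 4 gives $p$ with $\varepsilon_p(M)=\varepsilon_p(a)>0$. In the crystal $\mathcal{BZ}^\sigma$, the operator $\hat e_p$ raises $\nu_0+\dots+\nu_{l-1}$ by $1$, and we have shown that this sum is never positive. So raising operators take $M$ to $O$ in finitely many steps. ∎

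Thus $\Phi$ identifies $\mathcal B^{ap}$ with all of $\mathcal{BZ}^\sigma$. If one now invokes the isomorphism $\mathcal B^{ap}\cong B(\infty)$ of [LTV], the realizations of $B(\infty)$ in [NSS1] and [NSS3] follow as corollaries.
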